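\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\bC}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cV}{\mathcal V}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\sT}{\mathsf T}
\newcommand{\st}{\mathsf t}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
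\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{On the Conformal Limit of the Chern-Simons Matrix Model:\\ An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hu, Li, Ye, and Zhou proved that the Hilbert space of the Chern-Simons matrix model tends to an irreducible integrable $\widehat{\gl}(n)$-module, and that the currents are scaling limits of matrix model operators, as conjectured by Dorey, Tong, and Turner. We give a short proof of these results, including the error bounds. Differentiating a determinant shows that, on states of bounded energy, the matrix model operators are exact polynomials in the matrix size, and the currents are among their leading coefficients. The same formula reduces irreducibility to linear algebra. The proof needs no algebraic geometry, character formula, level-rank duality, or Yangian. We also correct a sign and a constant in the limit formula for the Virasoro generator $\cL_1$.
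\end{abstract}

\section{Introduction}

Polychronakos introduced a matrix model for the Laughlin states \cite{Poly}, and Dorey, Tong, and Turner extended it to non-Abelian quantum Hall states \cite{DTT1}. The model depends on a matrix size $N$, a number of flavors $n\ge1$, and a level $k\ge1$. We fix $n,k$ and a residue $0\le r<n$, and write
\[
N=nL+r,\qquad \kappa=(k+n)L .
\]
It was proposed in \cite{DTT2} that, as $L\to\infty$, the Hilbert space $\cH_N$ becomes a module of the level $k$ WZW current algebra, and that rescaled matrix operators obey the current algebra relations up to $O(1/N)$. The $\widehat{\gl}(1)$ part was studied in \cite{HLYZ0}. Hu, Li, Ye, and Zhou \cite{HLYZ} defined a limit space $\cH_\infty$ and proved these conjectures. Their main theorem is the following. The operators $\sT_{p,q},\st_{p,q}$ and the notion of convergence are recalled in Section \ref{sec:model}.

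\begin{mainthm}[{\cite[Theorem E]{HLYZ}, with \eqref{eq:A2} corrected}]\label{thm:A}
The $\gl_n[z]$-action on $\cH_\infty$ extends to an action of $\widehat{\gl}(n)_k$, with generators $J^a_{b,m}$ such that $J^a_{b,-m}=E^a_b\otimes z^m$ for $m\ge0$. The resulting module is the irreducible integrable module
\[
L_{k\varpi_r}(\widehat{\fsl}(n)_k)\otimes \mathrm{Fock}_{kr}(\widehat{\gl}(1)_{kn}).
\]
Let $\alpha_m=\sum_aJ^a_{a,m}$, and let $\cL_m$ be the Sugawara operators of $\widehat{\fsl}(n)_k\oplus\widehat{\gl}(1)_{kn}$. Then
\begin{align}
\kappa^{-m}\,\sT_{m,0}(E^a_b)&\xrightarrow{O(L^{-1})} J^a_{b,m}-\frac{\delta^a_b}{k+n}\,\alpha_m\qquad(m>0),\label{eq:A1}\\
\kappa^{-1}\,\st_{2,1}-\st_{1,0}&\xrightarrow{O(L^{-1})} \cL_1-\frac{k}{k+n}\,\alpha_1 .\label{eq:A2}
\end{align}
\end{mainthm}

In \cite{HLYZ} the right side of \eqref{eq:A2} is printed as $-\cL_1-\frac{k(n+2r)}{n(n+k)}\alpha_1$. That expression is incorrect, as a direct test in Remark \ref{rmk:correction} confirms. The other assertions are unchanged.

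The conjectured commutation relations concern the Hilbert space norm at finite $N$. Put $\rho=(k+n)N/n$. For $m\ge0$ and $x\in\fsl_n$, define
\begin{align*}
\cJ_m(x)&=\rho^{-m/2}\sT_{m,0}(x), & \cB_m&=\rho^{-m/2}\st_{m,0},\\
\cJ_{-m}(x)&=\rho^{-m/2}\sT_{0,m}(x), & \cB_{-m}&=\rho^{-m/2}\st_{0,m}.
\end{align*}

\begin{mainthm}[{Conjectured in \cite{DTT2,HLYZ0}, first proved in \cite[Section 8.5]{HLYZ}}]\label{thm:B}
Fix $m,l\in\mathbb Z$, $x,y\in\fsl_n$, and $d\ge0$. On the states of energy at most $d$ above the ground states, each of the operators
\begin{gather*}
[\cJ_m(x),\cJ_l(y)]-\cJ_{m+l}([x,y])-km\,\delta_{m+l,0}\operatorname{tr}(xy),\\
[\cB_m,\cJ_l(y)],\qquad [\cB_m,\cB_l]-\frac{n}{k+n}\,m\,\delta_{m+l,0}
\end{gather*}
has norm $O(1/N)$.
\end{mainthm}

The proof in \cite{HLYZ} is the only complete one that we know. It identifies $\cH_\infty$ using affine Schubert varieties, a character formula, and level-rank duality. It obtains the operator limits from a Yangian action, whose compatibility with the transition maps requires Capelli determinants and branching rules. Theorem \ref{thm:B} then needs an asymptotic comparison of inner products.

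In this paper we prove both theorems without these tools and without using any result of \cite{HLYZ}. Our inputs are the first fundamental theorem of invariant theory, the Cauchy decomposition, and the free fermion representation of $\widehat{\gl}(n)$. Each is stated where it is used. The other topics of \cite{HLYZ}, such as the Yangian spectrum, are not treated here.

\subsection{Techniques and outline}

States are polynomials in a square matrix $X$ and row vectors $A^1,\dots,A^n$. They are spanned by products of determinants with rows $A^aX^s$. In Section \ref{sec:wave} we use this to map a fixed Fock space onto every $\cH_N$, by a map $\Psi_L$. The derivative of a row $A^aX^s$ with respect to $X$ is a sum of terms of the same shape. With $Y=\partial/\partial X$, this gives identities such as
\begin{equation}\label{eq:idea}
A^aY\,\Psi_L(v)=\sum_{s\ge0}\sum_c A^cX^s\,\Psi_L(J^a_{c,s+1}v).
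\end{equation}
In Section \ref{sec:operators} we iterate them and find exact formulas for all $\sT_{p,q}$ and $\st_{p,q}$, polynomial in $\kappa$.

Section \ref{sec:limit} contains the proofs of the theorems. The limits \eqref{eq:A1} and \eqref{eq:A2} are read off from the top coefficients. By \eqref{eq:idea}, a singular vector gives a polynomial invariant under $X\mapsto X+uA$, and an induction on $N$ then proves irreducibility. Theorem \ref{thm:B} follows because the eigenvalues of an operator do not depend on the inner product.

Several ingredients come from earlier work. The determinant states appear in \cite{HVR,DTT1}. Their fermionic description is developed in \cite{Uglov} for $k=1$ and in \cite{BM,HLYZ} in general. The transition maps are those of \cite{HLYZ}. Expressing Calogero-type operators through powers of one auxiliary operator on a Fock space is the method of Nazarov--Sklyanin \cite{NS} and Sergeev--Veselov \cite{SV}, extended to spin models in \cite{KMS,KM}. Our operator $\hat Y$ is a matrix analog of the Lax operator in \cite{NS}. Related realizations of the algebra of the $\sT_{p,q}$ by modes of matrix $\mathcal W$-algebras are constructed in \cite{GRZ}. The induction in Lemma \ref{lem:feedback} is the reduction familiar from Brunovsk\'y's normal form in control theory \cite{Bru}. Our contribution is Lemma \ref{lem:key}(b) and the deduction of both theorems from it.

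\section{Definition of the Model}\label{sec:model}

Repeated indices $a,b,c\in\{1,\dots,n\}$ and $i,j,l\in\{1,\dots,N\}$ are summed.

\subsection{Hilbert space and operators}

Let $X$ be an $N\times N$ matrix of variables, and $A$ an $n\times N$ matrix of variables with rows $A^a$. Put $Y^i_j=\partial/\partial X^j_i$ and $B^i_a=\partial/\partial A^a_i$. The Hilbert space $\cH_N$ consists of the polynomials $f\in\bC[X,A]$ such that
\begin{equation}\label{eq:semi}
f(g^{-1}Xg,Ag)=\det(g)^kf(X,A)\qquad(g\in\GL_N).
\end{equation}
We set $\cH_0=\bC$. Differentiating \eqref{eq:semi} gives the moment map constraint
\begin{equation}\label{eq:gauss}
A^a_jB^i_a\,f=(k\delta^i_j+X^i_lY^l_j-X^l_jY^i_l)f .
\end{equation}
The inner product is the oscillator one, in which $(X^i_j)^\dagger=Y^j_i$ and $(A^a_i)^\dagger=B^i_a$. The operators
\[
\sT_{p,q}(E^a_b)=A^a\Sym(Y^pX^q)B_b,\qquad \st_{p,q}=\Tr\Sym(Y^pX^q)
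\]
are $\GL_N$-invariant, so they preserve $\cH_N$. Here $\Sym$ is the average over all orderings. It is convenient to use $Z=X+\tau Y$, where $\tau$ is a scalar. The entries of $Z$ commute with each other, and
\[
Z^\ell=\sum_{p+q=\ell}\binom{\ell}{p}\tau^p\Sym(Y^pX^q).
\]

\begin{lemma}\label{lem:trace}
On $\cH_N$ we have $\sT_{p,q}(E^a_a)=k\,\st_{p,q}$.
\end{lemma}

\begin{proof}
The right side of \eqref{eq:gauss} is unchanged if $X$ is replaced by $Z$. Multiply on the left by $(Z^\ell)^j_i$. The last two terms both become $\Tr(Z^{\ell+1}Y)$ and cancel. This leaves $A^aZ^\ell B_af=k\Tr(Z^\ell)f$.
\end{proof}

\subsection{Transition maps}

We recall the definitions of \cite[Sections 7.2, 7.3, 8.3]{HLYZ}. The degree, or energy, of a state is its degree in $X$ minus
\[
E_0=\tfrac k2\,nL(L-1)+krL.
\]
The element $E^a_b\otimes z^m$ of $\gl_n[z]$ acts by $\sT_{0,m}(E^a_b)-kL\delta_{m,0}\delta^a_b$. The transition map is defined on $f\in\cH_{N+n}$ by
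\[
(p_Nf)(X,A)=\det(X)^{-k}\,f\left(\begin{pmatrix}X&0\\0&0\end{pmatrix},\ \begin{pmatrix}A&1_n\end{pmatrix}\right).
\]
Proposition \ref{prop:quotient} will show that $p_N$ is a graded $\gl_n[z]$-map onto $\cH_N$. The conformal limit is
\[
\cH_\infty=\bigoplus_d\ \varprojlim_L\,(\cH_{nL+r})_d .
\]
The same proposition shows that $(\cH_\infty)_{\le d}$ is finite dimensional and projects isomorphically onto $(\cH_N)_{\le d}$ for large $L$. We identify these two spaces.

For operators of a fixed degree, $\cO_L\xrightarrow{O(L^{-1})}\cO$ means that the matrix of $\cO_L-\cO$ on each $(\cH_\infty)_{\le d}$, in fixed bases, is $O(L^{-1})$. The definition in \cite{HLYZ} uses graded sections of the projections $\cH_\infty\to\cH_N$. It is equivalent to this one, since a section of an isomorphism is its inverse.

\section{Wave Functions}\label{sec:wave}

\subsection{Fermion Fock space}

Consider fermion modes $\psi^a_\ell$ with $\ell\in\mathbb Z$. Let
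\[
|L\rangle=\psi^1_{-L-1}\wedge\cdots\wedge\psi^n_{-L-1}\wedge\psi^1_{-L-2}\wedge\cdots
\]
be the wedge of all modes below $-L$. The charge $r$ Fock space $F$ is spanned by the monomials
\begin{equation}\label{eq:monomial}
\psi^{a_1}_{m_1}\wedge\cdots\wedge\psi^{a_N}_{m_N}\wedge|L\rangle\qquad(L\ge0,\ N=nL+r,\ m_j\ge-L).
\end{equation}
The degree of this monomial is $\sum_jm_j+nL(L+1)/2$. Equivalently, it is the sum of $|\ell|$ over the occupied modes with $\ell\ge0$ and the empty modes with $\ell<0$. Thus each $F_d$ is finite dimensional, and in degree at most $d$ all modes below $-d$ are occupied.

Write $\psi^a_\ell$ also for exterior multiplication, and $\psi^*_{a,\ell}$ for contraction. The operators
\[
J^a_{b,p}=\sum_{\ell\ge0}\psi^a_\ell\psi^*_{b,\ell+p}-\sum_{\ell<0}\psi^*_{b,\ell+p}\psi^a_\ell
\]
have degree $-p$ and form a unitary level one representation of $\widehat{\gl}(n)$, with the monomials orthonormal \cite[Lecture 9]{KRR}. On $\cF=F^{\otimes k}$ we therefore have $(J^a_{b,p})^\dagger=J^b_{a,-p}$, $\alpha_0=kr$, and
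\begin{equation}\label{eq:affine}
[J^a_{b,p},J^c_{d,q}]=\delta^c_bJ^a_{d,p+q}-\delta^a_dJ^c_{b,p+q}+kp\,\delta_{p+q,0}\,\delta^a_d\delta^c_b .
\end{equation}
The degree zero vector $\omega=(\psi^1_0\wedge\cdots\wedge\psi^r_0\wedge|0\rangle)^{\otimes k}$ is a highest weight vector of weight $k\varpi_r$. By the anticommutation relations, for any integer $m$ we have on $F$
\begin{equation}\label{eq:cut}
J^a_{b,p}+(L-m)\delta_{p,0}\delta^a_b=\sum_{\ell\ge m-L}\psi^a_\ell\psi^*_{b,\ell+p}-\sum_{\ell<m-L}\psi^*_{b,\ell+p}\psi^a_\ell .
\end{equation}

\subsection{Determinant states}

For fixed $L$, send the monomial \eqref{eq:monomial} to the determinant with rows
\[
A^{a_1}X^{m_1+L},\ \dots,\ A^{a_N}X^{m_N+L},
\]
and send every monomial with an empty mode below $-L$ to zero. Multiplying the images of the $k$ tensor factors defines
\[
\Psi_L:\cF\longrightarrow\cH_N .
\]
This map preserves degrees, since $\sum_j(m_j+L)$ exceeds the degree of \eqref{eq:monomial} by $E_0/k$.

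\begin{lemma}\label{lem:key}
Let $m\ge0$.
\begin{enumerate}
\item[(a)] For all $v\in\cF$,
\[
A^aX^mB_b\,\Psi_L(v)=\Psi_L\big(J^a_{b,-m}v+kL\delta_{m,0}\delta^a_b\,v\big).
\]
\item[(b)] For all $v\in\cF_{\le L-m}$,
\[
(A^aX^m)_iY^i_j\,\Psi_L(v)=\sum_{s\ge0}(A^cX^s)_j\,\Psi_L\big(J^a_{c,s+1-m}v+k(L-m)\delta_{s+1,m}\delta^a_c\,v\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The operators on the left are vector fields. By the Leibniz rule it suffices to treat $k=1$, and to differentiate a determinant one row at a time.

(a) The vector field replaces a row $A^bX^t$ by $A^aX^{m+t}$, for $t\ge0$. This is the action of the first sum in \eqref{eq:cut} with $p=-m$. That sum does not touch the modes below $-L$. Each term of the second sum leaves such a mode empty, so its image is killed by $\Psi_L$.

(b) The vector field sends a row $A^cX^q$ to
\[
\sum_{s+t=q-1}(A^cX^s)_j\;A^aX^{m+t}.
\]
Collect the terms with the same $c$ and $s$. The factor $(A^cX^s)_j$ then multiplies the operation that replaces a row $A^cX^{s+1+t}$ by $A^aX^{m+t}$, for $t\ge0$. This is the first sum in \eqref{eq:cut} with $b=c$ and $p=s+1-m$. The second sum kills $v$, because all modes below $m-L$ are occupied.
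\end{proof}

Part (a) and Lemma \ref{lem:trace} give
\begin{equation}\label{eq:powersum}
\Tr(X^m)\,\Psi_L(v)=\Psi_L\big(k^{-1}\alpha_{-m}v+nL\delta_{m,0}\,v\big).
\end{equation}

\begin{proposition}\label{prop:quotient}
Each $\Psi_L$ is a surjective graded $\gl_n[z]$-map, and $p_N\Psi_{L+1}=\Psi_L$. Consequently $\cH_\infty=\cF/K$ as a graded $\gl_n[z]$-module, where $K=\bigcap_L\ker\Psi_L$. For each $d$ and all large $L$, the map $\Psi_L$ induces an isomorphism $(\cH_\infty)_{\le d}\cong(\cH_N)_{\le d}$.
\end{proposition}

\begin{proof}
Equivariance is Lemma \ref{lem:key}(a). For surjectivity we use the first fundamental theorem \cite[Chapter II]{Weyl}. It says that a multilinear function of row vectors $\xi$ and column vectors $u$, which is multiplied by $\det(g)^k$ under $(\xi,u)\mapsto(\xi g,g^{-1}u)$, is a linear combination of products of pairings $\xi u$ and $k$ determinants of rows. Polarize a homogeneous state, and evaluate each matrix argument on a rank one matrix $u\xi$. The pairings form closed chains, which give traces, and open chains, which lead from a row of $A$ into a determinant. Hence $\cH_N$ is spanned by products of traces $\Tr X^m$ and $k$ determinants with rows $A^aX^s$. By \eqref{eq:powersum}, all such products lie in the image of $\Psi_L$.

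It suffices to check $p_N\Psi_{L+1}=\Psi_L$ for $k=1$. Under the substitution defining $p_N$, the row $A^aX^s$ becomes $(A^aX^s,0)$ if $s>0$, and the rows of $A$ become those of $(A,1_n)$. So a determinant vanishes unless it contains all $n$ rows of $A$, that is, unless all modes $\psi^a_{-L-1}$ are occupied. If these rows are present, put them last. The matrix is then block triangular. Dividing its determinant by $\det X$ lowers each remaining exponent by one, as required.

Finally, the subspaces $\ker\Psi_L\cap\cF_{\le d}$ decrease with $L$. They stabilize because $\cF_{\le d}$ is finite dimensional.
\end{proof}

\section{Operators}\label{sec:operators}

We factor the matrix model operators through the space of rows $\phi=(\phi_1,\dots,\phi_N)$ of polynomials. Define
\[
(\mathsf A^af)_j=A^a_jf,\qquad(\mathsf X\phi)_j=X^i_j\phi_i,\qquad(\mathsf Y\phi)_j=Y^i_j\phi_i,\qquad\mathsf B_b\phi=B^j_b\phi_j .
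\]
Since the entries of $Z$ commute,
\[
\mathsf B_b(\mathsf X+\tau\mathsf Y)^\ell\mathsf A^a=B^j_b(Z^\ell)^i_jA^a_i=A^aZ^\ell B_b+\delta^a_b\Tr Z^\ell .
\]
Comparing powers of $\tau$ and using Lemma \ref{lem:trace}, we obtain on $\cH_N$
\begin{equation}\label{eq:factor}
\begin{aligned}
\mathsf B_b\Sym(\mathsf Y^p\mathsf X^q)\mathsf A^a&=\sT_{p,q}(E^a_b)+\delta^a_b\,\st_{p,q},\\
\mathsf B_a\Sym(\mathsf Y^p\mathsf X^q)\mathsf A^a&=(k+n)\,\st_{p,q}.
\end{aligned}
\end{equation}

The four factors lift to Fock space. Let $\cV=\bigoplus_{a,\,m\ge0}e^a_m\otimes\cF$, where $e^a_m$ is a symbol of degree $m$, and put $e^a_{-1}=0$. Map $\cV$ to rows by
\[
\Psi_L(e^a_m\otimes v)=A^aX^m\,\Psi_L(v).
\]
With the abbreviation $I^a_{b,m}=J^a_{b,m}+k^{-1}\delta^a_b\alpha_m$, define
\begin{align}
\hat A^av&=e^a_0\otimes v,\qquad\qquad \hat X(e^a_m\otimes v)=e^a_{m+1}\otimes v,\notag\\
\hat Y(e^a_m\otimes v)&=(\kappa-km)\,e^a_{m-1}\otimes v+\sum_{0\le s<m}e^c_s\otimes I^a_{c,s+1-m}v+\sum_{s\ge m}e^c_s\otimes J^a_{c,s+1-m}v,\label{eq:Y}\\
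\hat B_b(e^a_m\otimes v)&=\kappa\,\delta_{m,0}\delta^a_b\,v+I^a_{b,-m}v.\label{eq:B}
\end{align}
The last sum in \eqref{eq:Y} is finite for each $v$. These operators have degrees $0,1,-1,0$, and they depend on $L$ only through $\kappa$.

\begin{theorem}\label{thm:lax}
The map $\Psi_L$ intertwines $\hat A^a,\hat X,\hat B_b$ with $\mathsf A^a,\mathsf X,\mathsf B_b$. On $\cV_{\le L}$ it also intertwines $\hat Y$ with $\mathsf Y$.
\end{theorem}

\begin{proof}
The claims for $\hat A^a$ and $\hat X$ hold by definition. For $f=\Psi_L(v)$, the Leibniz rule gives
\begin{align*}
\mathsf B_b(A^aX^mf)&=A^aX^mB_b\,f+\delta^a_b\Tr(X^m)f,\\
\mathsf Y(A^aX^mf)_j&=(A^aX^m)_iY^i_j\,f+\sum_{0\le s<m}(A^aX^s)_j\Tr(X^{m-1-s})f .
\end{align*}
Substituting Lemma \ref{lem:key} and \eqref{eq:powersum} gives \eqref{eq:B} and \eqref{eq:Y}. The scalar terms are $kL+nL=\kappa$ and $k(L-m)+nL=\kappa-km$.
\end{proof}

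\begin{corollary}\label{cor:poly}
Write $\hat B_b\Sym(\hat Y^p\hat X^q)\hat A^a=\sum_t\kappa^t\cO_t$, with $\cO_t$ independent of $L$. Then each $\cO_t$ preserves $K$. For each $d$ and all large $L$,
\[
\sT_{p,q}(E^a_b)+\delta^a_b\,\st_{p,q}=\sum_t\kappa^t\cO_t\qquad\text{on }(\cH_\infty)_{\le d}.
\]
\end{corollary}

\begin{proof}
Let $v\in\cF_{\le d}$ and $L\ge d+q$. By Theorem \ref{thm:lax} and \eqref{eq:factor}, the operator on the left sends $\Psi_L(v)$ to $\Psi_L(\sum_t\kappa^t\cO_tv)$. If $v\in K$, Proposition \ref{prop:quotient} then gives $\sum_t\kappa^t\cO_tv\in K$ for all large $L$. A polynomial with values in $\cF/K$ that has infinitely many zeros vanishes identically. So every $\cO_tv$ lies in $K$, and the formula descends to $\cF/K$.
\end{proof}

\section{Conformal Limit}\label{sec:limit}

\subsection{The annihilation operators}

The case $m=0$ of \eqref{eq:Y} does not involve $\kappa$:
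\begin{equation}\label{eq:YA}
\hat Y\hat A^av=\sum_{s\ge0}e^c_s\otimes J^a_{c,s+1}v .
\end{equation}
Let $m>0$. The other $m$ factors of $\hat B_b\hat Y^m\hat A^a$ have degree one in $\kappa$. The coefficient of $\kappa$ in $\hat Y$ lowers the index $s$ by one, and the coefficient of $\kappa$ in $\hat B_b$ extracts the $e^b_0$ component. Hence
\[
\hat B_b\hat Y^m\hat A^a=\kappa^mJ^a_{b,m}+\text{lower powers of }\kappa .
\]
By Corollary \ref{cor:poly}, $J^a_{b,m}$ preserves $K$. So $K$ is a $\widehat{\gl}(n)_k$-submodule of $\cF$, and the $\gl_n[z]$-action on $\cH_\infty=\cF/K$ extends to $\widehat{\gl}(n)_k$. The corollary and \eqref{eq:factor} also give
\begin{equation}\label{eq:leading}
\begin{aligned}
\sT_{m,0}(E^a_b)+\delta^a_b\,\st_{m,0}&=\kappa^mJ^a_{b,m}+O(\kappa^{m-1}),\\
(k+n)\,\st_{m,0}&=\kappa^m\alpha_m+O(\kappa^{m-1}).
\end{aligned}
\end{equation}
Eliminating $\st_{m,0}$ proves \eqref{eq:A1}.

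\subsection{Irreducibility}

Let $\cI_N$ be the space of $f\in\cH_N$ such that $A^a_iY^i_jf=0$ for all $a,j$. Equivalently,
\[
f(X+uA,A)=f(X,A)\qquad\text{for all $N\times n$ matrices }u.
\]
The group $\SL_n$ acts on $\cI_N$ through $A\mapsto hA$.

\begin{lemma}\label{lem:feedback}
The $\SL_n$-module $\cI_N$ embeds in the irreducible module of highest weight $k\varpi_r$.
\end{lemma}

\begin{proof}
Suppose first that $N=r<n$. A generic $A$ has rank $r$, so $uA$ is an arbitrary $r\times r$ matrix and $f\in\cI_r$ does not depend on $X$. The Cauchy decomposition \cite[Section 5.6]{GW} states that $\bC[A]=\bigoplus_\lambda V^n_\lambda\otimes V^r_\lambda$, where $\lambda$ runs over partitions with at most $r$ parts and $V^n_\lambda,V^r_\lambda$ are the corresponding irreducible modules of $\GL_n,\GL_r$. Condition \eqref{eq:semi} selects $\lambda=(k^r)$, which proves this case.

Now let $N\ge n$. It suffices to embed $\cI_N$ in $\cI_{N-n}$. For $f\in\cI_N$ put
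\[
f'(X',A')=f\left(\begin{pmatrix}0&A'\\0&X'\end{pmatrix},\ \begin{pmatrix}1_n&0\end{pmatrix}\right).
\]
When $A=(1_n,0)$, adding $uA$ changes the first $n$ columns of $X$ arbitrarily, so $f$ does not depend on them. The $\GL_N$-orbit of $(1_n,0)$ is dense in the space of $n\times N$ matrices. Hence $f'$ determines $f$. Apply \eqref{eq:semi} with $g$ equal in turn to
\[
\begin{pmatrix}1&0\\0&g'\end{pmatrix},\qquad\begin{pmatrix}1&0\\-u'&1\end{pmatrix},\qquad\begin{pmatrix}h^{-1}&0\\0&1\end{pmatrix}\quad(h\in\SL_n).
\]
The first shows that $f'\in\cH_{N-n}$. The second shows that $f'(X'+u'A',A')=f'(X',A')$. The third shows that $f\mapsto f'$ is $\SL_n$-equivariant.
\end{proof}

\begin{proposition}\label{prop:irreducible}
$\cH_\infty$ is an irreducible $\widehat{\gl}(n)_k$-module with highest weight vector $\omega$.
\end{proposition}

\begin{proof}
Call a vector of $\cH_\infty$ singular if it is killed by all $J^a_{b,m}$ with $m>0$. Let $S_d$ be the $\fsl_n$-module of singular vectors of degree at most $d$. It contains $\omega$, which is nonzero in $\cH_\infty$ because $\Psi_0(\omega)=\det(A^1,\dots,A^r)^k$.

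For large $L$, Lemma \ref{lem:key}(b) with $m=0$ shows that $\Psi_L$ embeds $S_d$ in $\cI_N$. So $S_d$ is irreducible by Lemma \ref{lem:feedback}. Every nonzero $\widehat{\gl}(n)_k$-submodule contains a nonzero singular vector, namely an element of least top degree. It therefore contains $\omega$.

Since $K$ is graded, $\cH_\infty\cong K^\perp\subset\cF$ is a unitary module with finite dimensional graded pieces. The orthogonal complement of the submodule generated by $\omega$ is a submodule that does not contain $\omega$, so it is zero. Thus $\omega$ generates $\cH_\infty$ and lies in every nonzero submodule.
\end{proof}

An irreducible highest weight module is determined by its highest weight. The vector $\omega$ has level $k$, $\fsl_n$-weight $k\varpi_r$, and $\alpha_0=kr$. Hence $\cH_\infty$ is the integrable module named in Theorem \ref{thm:A}.

\subsection{The stress operator}

Let $\bar J^a_{b,m}=J^a_{b,m}-\frac1n\delta^a_b\alpha_m$. The Sugawara operator, with the usual convention $[\cL_1,J^a_{b,m}]=-mJ^a_{b,m+1}$, is
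\[
\cL_1=\sum_{s\ge0}\left(\frac{\bar J^c_{a,-s}\bar J^a_{c,s+1}}{k+n}+\frac{\alpha_{-s}\alpha_{s+1}}{kn}\right)=\frac1{k+n}\sum_{s\ge0}I^c_{a,-s}J^a_{c,s+1}.
\]
So \eqref{eq:B} and \eqref{eq:YA} give, in bounded degree and for large $L$, the exact formula
\begin{equation}\label{eq:t10}
(k+n)\,\st_{1,0}=\hat B_a\hat Y\hat A^a=\kappa\,\alpha_1+(k+n)\cL_1 .
\end{equation}

For $\st_{2,1}$ one ordering is enough. Formulas \eqref{eq:Y} and \eqref{eq:B} give $[\hat Y,\hat X]=\hat A^c\hat B_c-k$, so
\[
3\Sym(\hat Y^2\hat X)-3\hat Y\hat X\hat Y=[\hat Y,[\hat Y,\hat X]]=[\hat Y,\hat A^c\hat B_c].
\]
Placed between $\hat B_a$ and $\hat A^a$, the right side becomes $[\hat B_a\hat Y\hat A^c,\hat B_c\hat A^a]$. By \eqref{eq:factor}, this acts on $\cH_N$ as
\[
[\sT_{1,0}(E^c_a),\sT_{0,0}(E^a_c)]=\sT_{1,0}\Big(\sum_{a,c}[E^c_a,E^a_c]\Big)=0 .
\]
Hence $(k+n)\st_{2,1}=\hat B_a\hat Y\hat X\hat Y\hat A^a$ on $\cH_N$, in bounded degree and for large $L$. From \eqref{eq:YA}, \eqref{eq:Y}, and \eqref{eq:B},
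\begin{align*}
\hat X\hat Y\hat A^av&=\sum_{s\ge0}e^c_{s+1}\otimes J^a_{c,s+1}v,\\
\hat B_a\hat Y(e^c_{s+1}\otimes w)&=(\kappa^2-k\kappa)\,\delta_{s,0}\delta^c_a\,w+2\kappa\,I^c_{a,-s}w+(\text{terms independent of }\kappa).
\end{align*}
Composing these, we find
\[
(k+n)\,\st_{2,1}=(\kappa^2-k\kappa)\,\alpha_1+2\kappa(k+n)\cL_1+O(1).
\]
Dividing by $\kappa$ and subtracting \eqref{eq:t10} gives \eqref{eq:A2}. This completes the proof of Theorem \ref{thm:A}.\qed

\begin{remark}\label{rmk:correction}
Formula \eqref{eq:A2} can be tested without Theorem \ref{thm:lax}. Let $\Omega=\Psi_L(\omega)$. The Weyl algebra relations give $[\st_{1,0},\Tr X]=N$ and $[\st_{2,1},\Tr X]=2\Tr(XY)+N^2$. So the left side of \eqref{eq:A2} sends $\Tr(X)\Omega=\Psi_L(k^{-1}\alpha_{-1}\omega)$ to
\[
\left(\frac{2E_0+N^2}{\kappa}-N\right)\Omega=\left(r-\frac{kn}{k+n}+\frac{r^2}{\kappa}\right)\Omega .
\]
The right side of \eqref{eq:A2} gives the scalar $r-\frac{kn}{k+n}$, in agreement. The expression printed in \cite{HLYZ} gives $-r-\frac{k(n+2r)}{k+n}$. For $r\ne0$ this is wrong, and reversing the sign convention for $\cL_1$ does not repair it. For $r=0$ the printed expression differs from \eqref{eq:A2} only in the sign of $\cL_1$.
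\end{remark}

\subsection{Comparison with Dorey-Tong-Turner}

\begin{proof}[Proof of Theorem \ref{thm:B}]
We may fix $r$ and take $L$ large. Let $\Phi$ act on degree $d$ by $\rho^{d/2}$. Conjugation by $\Phi$ multiplies $\cJ_m(x)$ and $\cB_m$ by $\rho^{-m/2}$. Since $\rho/\kappa=1+O(L^{-1})$, formulas \eqref{eq:leading} and \eqref{eq:powersum} and Lemma \ref{lem:key}(a) give
\[
\Phi\cJ_m(x)\Phi^{-1}\xrightarrow{O(L^{-1})}J_m(x),\qquad
\Phi\cB_m\Phi^{-1}\xrightarrow{O(L^{-1})}\begin{cases}\alpha_m/(k+n),&m>0,\\ \alpha_m/k,&m<0,\end{cases}
\]
where $J_m(E^a_b)=J^a_{b,m}$. The operator $\cB_0=N$ is a scalar. Let $\cE$ be any of the operators listed in the theorem. By \eqref{eq:affine}, $\Phi\cE\Phi^{-1}$ has matrix $O(L^{-1})$ on each $(\cH_\infty)_{\le d}$.

We have $\cJ_m(x)^\dagger=\cJ_{-m}(x^\dagger)$ and $\cB_m^\dagger=\cB_{-m}$. So $\cE^\dagger$ is, up to sign, another operator of the same list. Therefore $\Phi\,\cE^\dagger\cE\,\Phi^{-1}$, which has degree zero, has matrix $O(L^{-2})$ on the fixed finite dimensional space $(\cH_\infty)_{\le d}$. Its eigenvalues are thus $O(L^{-2})$. They are the eigenvalues of $\cE^\dagger\cE$ on $(\cH_N)_{\le d}$, and the largest of them is the squared norm of $\cE$ on that space.
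\end{proof}

\end{document}
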